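\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\kalg}{\mathfrak k}
\newcommand{\halg}{\mathfrak h}
\newcommand{\talg}{\mathfrak t}
\newcommand{\zalg}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}_+}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ImH}{\operatorname{Im}\mathbb H}
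\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\title[Star-shapedness in higher dimensions]{On the star-shapedness of joint numerical ranges of compact adjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Luan and Tam proved that a complex linear functional maps every orbit of the compact group $K$ in a complex semisimple Lie algebra onto a set that is star-shaped about zero. We show that, outside type $A$, the number of functionals can grow linearly with the rank. For every orbit in $\so_N(\C)$, all real linear images in $\R^m$ are star-shaped about zero if $m\le N-10$, and this fails for some orbit if $m\ge N+1$. When $N\ge8$ is a power of two, the two bounds improve to $N-3$ and $N-1$. Star-shapedness also holds for $m\le n-3$ in $\spl_{2n}(\C)$, for $m\le5$ in types $F_4$, $E_6$, $E_7$, and for $m\le13$ in type $E_8$. For orbits in the compact real form, we determine the admissible number of complex functionals exactly. The proofs rest on a principle, valid for every representation of a compact group, that computes the largest admissible dimension to within one from the Morse indices of height functions. The same principle leads to the solution of a problem of Lau, Ng, and Tsing: all linear images of $\SO(n)$ in $\R^m$ are star-shaped if and only if $m\le n-1$.
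\end{abstract}
\maketitle

\section{Introduction and main results}
Let $K$ be a connected compact semisimple Lie group with Lie algebra $\kalg$, and let $\g=\kalg\oplus i\kalg$ be the complexification. Given $x\in\g$ and a real linear map $L:\g\to\R^m$, consider the joint numerical range
\[
W_L(x):=\{L(\Ad(k)x):k\in K\}\subseteq\R^m.
\]
Let $m(\g)$ be the largest $m$ such that $W_L(x)$ is star-shaped about zero for all $x\in\g$ and all such $L$. Define $d(\g)$ in the same way using complex linear maps $\g\to\C^d$. Clearly $d(\g)\ge\lfloor m(\g)/2\rfloor$.

Tam's conjecture \cite{Tam2001} is the assertion $d(\g)\ge1$. In type $A$ it is the theorem of Cheung and Tsing \cite{CheungTsing} on the $C$-numerical range. Further types were treated by \DJ okovi\'c and Tam \cite{DjokovicTam} and by Cheung and Tam \cite{CheungTam}. Luan and Tam \cite[Theorem~1.1]{LuanTam} recently proved the conjecture in general, and their argument also gives $m(\g)\ge2$.

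Beyond the plane, earlier work deals with special orbits or special maps. Au-Yeung and Tsing \cite{AuYeungTsing} proved that linear images in $\R^3$ of the unitary orbit of a Hermitian matrix of order at least three are convex. Lau, Ng, and Tsing \cite{LNT1} obtained star-shapedness in $\R^3$ for commuting tuples of such matrices. Cheung and Tam \cite[Theorem~3.1]{CheungTam} proved star-shapedness for the orthogonal projection onto a Cartan subalgebra. The subsequent convexity theorem of Luan and Tam \cite{LuanTam2} for isotropy orbits is again planar. To our knowledge, no simple Lie algebra was known to satisfy $m(\g)\ge3$.

The proof in \cite{LuanTam} uses only that the coordinates of the orbit map share a Laplace eigenvalue, and this property alone does not give star-shapedness in $\R^3$ (see Proposition~\ref{prop:triples}). We use the whole Hessian of a height function in place of its trace, and we bound the number of its positive eigenvalues from below. This gives our main result.

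\begin{theorem}[Joint star-shapedness]\label{thm:main}
Let $\g$ be a complex simple Lie algebra, let $x\in\g$, and let $L:\g\to\R^m$ be real linear. Then
\[
tW_L(x)\subseteq W_L(x)\qquad(0\le t\le1)
\]
in each of the following cases:
\begin{enumerate}
\item $\g=\so_N(\C)$ with $N\ge8$, and $m\le2\lfloor N/2\rfloor-9$;
\item $\g=\so_N(\C)$ with $N\ge2^s\ge8$ for an integer $s$, and $m\le2^s-3$;
\item $\g=\spl_{2n}(\C)$ and $m\le n-3$;
\item $\g$ has type $F_4$, $E_6$, or $E_7$ and $m\le5$, or $\g$ has type $E_8$ and $m\le13$.
\end{enumerate}
\end{theorem}

Thus $m(\g)\ge3$ for every simple Lie algebra outside type $A$, with the possible exception of $B_2$, $B_3$, $C_3$, $C_4$, $C_5$, and $G_2$. In matrix terms, if $A,C_1,\dots,C_d$ are arbitrary complex skew-symmetric matrices of order $N$ and $d\le\lfloor N/2\rfloor-5$, then
\[
\bigl\{\bigl(\tr C_1UAU^T,\dots,\tr C_dUAU^T\bigr):U\in\SO(N)\bigr\}\subseteq\C^d
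\]
is star-shaped about zero.

For orbits inside $\kalg$ the answer is exact. Let $\talg$ be a maximal abelian subalgebra of $\kalg$, regard the roots as real linear forms on $\talg$, and put
\[
\ell(\g):=\min_{x,y\in\talg,\ \langle x,y\rangle<0}\#\{\alpha>0:\alpha(x)\alpha(y)<0\}.
\]
This is the least number of root hyperplanes that strictly separate two vectors at an obtuse angle. Expressed through lengths of Weyl group elements, it was studied in invariant theory by Tsanov and Staneva \cite[Theorem~4.3]{TsanovStaneva}. The values we need are
\begin{equation}\label{eq:ell}
\ell(A_n)=1,\qquad \ell(B_n)=\ell(C_n)=n,\qquad \ell(D_n)\le n-1\quad(n\ge4),
\end{equation}
with equality in the last case for $n\ne5$. We verify them in Section~\ref{sec:proofs}.

\begin{theorem}[Exact threshold on the compact form]\label{thm:compact}
Let $\g$ be a complex simple Lie algebra. The set $f(\Ad(K)x)$ is star-shaped about zero for every $x\in\kalg$ and every complex linear map $f:\g\to\C^d$ if and only if $d\le\ell(\g)$. In particular, $d(\g)\le\ell(\g)$ and $m(\g)\le2\ell(\g)+1$.
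\end{theorem}

It follows that Theorem~\ref{thm:main} is optimal up to an additive constant for the orthogonal algebras, and has the correct order of growth for the symplectic algebras.

\begin{corollary}\label{cor:bounds}
For $n\ge4$ we have
\begin{gather*}
2n-9\le m(\so_{2n}(\C))\le2n-2,\qquad 2n-9\le m(\so_{2n+1}(\C))\le2n+1,\\
n-3\le m(\spl_{2n}(\C))\le2n+1.
\end{gather*}
If $N\ge8$ is a power of two, then $m(\so_N(\C))\in\{N-3,N-2\}$. For $n\ge2$ we have $d(\sll_n(\C))=1$ and $2\le m(\sll_n(\C))\le3$.
\end{corollary}

The upper bounds in type $A$ agree with the known four-dimensional examples built from the Pauli matrices (see \cite[Section~2]{LNT1} and \cite[Section~5]{LuanTam2}). So for complex linear maps, type $A$ has to be excluded from Theorem~\ref{thm:main}. We do not determine $m(\g)$ exactly. In particular, we leave open whether $m(\sll_n(\C))$ is $2$ or $3$ for $n\ge3$, as well as the factor of two in type $C$.

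The reductive case reduces to the simple case.

\begin{corollary}\label{cor:reductive}
Let $\g=\zalg\oplus\g_1\oplus\dots\oplus\g_r$ be the complexified Lie algebra of a connected compact Lie group $K$, with center $\zalg$ and simple ideals $\g_j$. If $m\le\min_jm(\g_j)$, then $W_L(x)$ is star-shaped about $L(x_\zalg)$ for every $x\in\g$ and every real linear map $L:\g\to\R^m$.
\end{corollary}

Morse theory entered this subject with Westwick's convexity theorem \cite{Westwick}. We use only second derivatives at a single critical point, combined with the flow-invariance criterion of Bony \cite{Bony} and Brezis \cite{Brezis}. Section~\ref{sec:principle} contains this principle and Section~\ref{sec:proofs} the index estimates. Section~\ref{sec:other} treats two other representations and answers a question from \cite{LNT2}.

\section{Preliminaries on orbits and height functions}

For a real quadratic form $Q$, let $\ind Q$ be the number of its positive eigenvalues. Equivalently, $\ind Q$ is the least codimension of a subspace on which $Q\le0$. It does not increase under restriction to a subspace.

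Let a connected compact Lie group $K$ act orthogonally on a Euclidean space $V\ne0$. For $x,y\in V$, put
\[
Q_{x,y}(X):=\langle X^2x,y\rangle=-\langle Xx,Xy\rangle\qquad(X\in\kalg).
\]
We call the pair $(x,y)$ \emph{obtuse} if $\langle x,y\rangle<0$, and \emph{critical} if $\langle Xx,y\rangle=0$ for all $X\in\kalg$. For a critical pair, $Q_{x,y}$ is the Hessian of the height function $k\mapsto\langle kx,y\rangle$ at the identity. Define
\[
\kappa(V):=\min\{\ind Q_{x,y}:(x,y)\text{ is critical and obtuse}\}.
\]
The minimum exists, because $(x,-x)$ is critical and obtuse for $x\ne0$.

As a real representation, $\g$ is $\kalg\oplus\kalg$. We write $x=(x_1,x_2)$ and $y=(y_1,y_2)$, and we use an invariant inner product on $\kalg$. The compact algebras $\so(N)$ and $\spl(n)$ consist of the skew-Hermitian matrices over $\R$ and $\HH$, with $\langle X,Y\rangle=-\re\tr XY$. Expanding $(\ad X)^2a=X^2a+aX^2-2XaX$, we find in both cases that
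\begin{equation}\label{eq:hessian}
Q_{x,y}(X)=\re\tr(X^*XM)+2\sum_{j=1}^2\re\tr(Xx_jXy_j),\qquad M:=\sum_{j=1}^2(x_jy_j+y_jx_j).
\end{equation}
The matrix $M$ is Hermitian and $\tr M=-2\langle x,y\rangle$. Hence $\tr M>0$ for an obtuse pair. We exploit this through the following elementary fact. Its last assertion is the case of two summands in the problem of Manickam and Mikl\'os \cite{ManickamMiklos}.

\begin{lemma}[Positive pairs]\label{lem:pairs}
Let $\mu_1\ge\dots\ge\mu_n$ have positive sum. Then $\mu_p+\mu_{n+1-p}>0$ for some $p\le(n+1)/2$. Moreover, $\mu_a+\mu_b>0$ for at least $n$ pairs $a\le b$ and, if $n\ne3,5$, for at least $n-1$ pairs $a<b$.
\end{lemma}
\begin{proof}
The numbers $\mu_p+\mu_{n+1-p}$ have positive sum, so one of them is positive, and by symmetry we may take $p\le(n+1)/2$. Then $\mu_a+\mu_b>0$ whenever $a\le p$ and $b\le n+1-p$. There are $n+(p-1)(n-3p/2)$ such pairs with $a\le b$, and $n-1+(p-1)(n-1-3p/2)$ with $a<b$. Since $n\ge2p-1$, the first product is nonnegative, and the second is negative only for $(n,p)=(3,2)$ and $(5,3)$.
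\end{proof}

Suppose that the $\mu_a$ are the eigenvalues of a Hermitian matrix $M$ of order $n$ over $\R$ or $\HH$, with $\tr M>0$. Fix $p$ as in Lemma~\ref{lem:pairs} and an orthonormal eigenbasis. We denote by $E\subseteq F$ the spans of the first $p$ and the first $n+1-p$ eigenvectors. Then
\begin{equation}\label{eq:flag}
v^*Mv+w^*Mw>0\qquad\text{for all unit vectors }v\in E,\ w\in F.
\end{equation}

We shall quote two results. The first is the theorem of Hopf and Stiefel \cite{Hopf} (see also \cite[Chapter~12]{Shapiro}): if $\binom{a+b-2}{a-1}$ is odd, then every bilinear map $\R^a\times\R^b\to\R^{a+b-2}$ vanishes at some pair of nonzero vectors.

The second is \cite[Theorem~5.1]{LuanTam}: if $K$ is semisimple and its Casimir operator acts on a complex representation by a positive scalar, then every complex linear functional maps every orbit onto a set that is star-shaped about zero. A real linear map $\kalg\oplus\kalg\to\R^2=\C$ extends to a complex linear functional on $\g\oplus\g$, where the Casimir operator is a positive scalar. Hence $m(\g)\ge2$.

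\section{An index principle for star-shapedness}\label{sec:principle}

The first lemma is the criterion of Bony and Brezis for the flow $\dot w=-w$. We include its short proof.

\begin{lemma}[Nearest points]\label{lem:nearest}
Let $S\subseteq\R^m$ be nonempty and compact. Suppose that $\langle c-w,w\rangle\ge0$ whenever $c\in\R^m$ and $w$ is a point of $S$ nearest to $c$. Then $S$ is star-shaped about zero.
\end{lemma}
\begin{proof}
Fix $u\in S$ and put $\delta(t):=\operatorname{dist}(tu,S)^2$. Let $t>0$, and let $w\in S$ be nearest to $c=tu$. Then
\[
t\langle c-w,u\rangle=|c-w|^2+\langle c-w,w\rangle\ge0.
\]
Consequently, for $h\ge0$,
\[
\delta(t-h)\le|c-w-hu|^2\le\delta(t)+h^2|u|^2.
\]
Start from $\delta(1)=0$ and descend to a given $t\in[0,1)$ in $N$ equal steps. This gives $\delta(t)\le|u|^2/N$ for every $N$, so $tu\in S$.
\end{proof}

\begin{proposition}[Index principle]\label{prop:index}
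Let a connected compact Lie group $K$ act orthogonally on $V\ne0$.
\begin{enumerate}
\item If $m\le\kappa(V)$, then $L(Kx)$ is star-shaped about zero for every $x\in V$ and every linear map $L:V\to\R^m$.
\item If $m\ge\kappa(V)+2$, then there are $x\in V$ and a linear map $L:V\to\R^m$ such that $L(Kx)$ is not star-shaped about zero.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We check the hypothesis of Lemma~\ref{lem:nearest} for $S=L(Kx)$. Let $w=Lz$, with $z\in Kx$, be nearest to $c$. We may assume that $\nu:=c-w$ is nonzero. Put $y:=L^T\nu$. For each $X\in\kalg$, the function $s\mapsto\frac12|L(e^{sX}z)-c|^2$ has a minimum at $s=0$. Differentiating once and twice gives
\[
\langle L(Xz),\nu\rangle=0,\qquad Q_{z,y}(X)\le|L(Xz)|^2.
\]
The equality says that $(z,y)$ is critical, and that the map $X\mapsto L(Xz)$ takes values in $\nu^\perp$. So the kernel of this map has codimension at most $m-1$. By the inequality, $Q_{z,y}\le0$ on the kernel. Thus $\ind Q_{z,y}\le m-1<\kappa(V)$, and $(z,y)$ is not obtuse. This means that $\langle c-w,w\rangle=\langle y,z\rangle\ge0$.

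(2) It suffices to treat $m=\kappa+2$, where $\kappa=\kappa(V)$. Take a critical obtuse pair $(x,y)$ with $\ind Q_{x,y}=\kappa$. Let $\mathfrak m\subseteq\kalg$ be a complement to the Lie algebra of the stabilizer of $x$. Choose a subspace $Z\subseteq\mathfrak m$ of codimension at most $\kappa$ on which $Q_{x,y}\le0$. The map $X\mapsto Xx$ is injective on $\mathfrak m$ and has image orthogonal to $x$. Hence there is a linear map $\phi:V\to\R^\kappa$ with
\[
\phi(x)=0,\qquad Z=\{X\in\mathfrak m:\phi(Xx)=0\}.
\]
Define $L(z):=(\langle z,x\rangle,\langle z,y\rangle,\phi(z))$.

Suppose that $L(z)=(1-\varepsilon)L(x)$ for some $z\in Kx$ and a small $\varepsilon>0$. The first coordinate gives $|z-x|^2=2\varepsilon|x|^2$. Since $X\mapsto e^Xx$ is a chart of the orbit near $x$, we have $z=e^Xx$ with $X\in\mathfrak m$ and $|X|=O(\varepsilon^{1/2})$. Next, $0=\phi(z)=\phi(Xx)+O(\varepsilon)$. So $X$ lies within $O(\varepsilon)$ of $Z$, and $Q_{x,y}(X)\le O(\varepsilon^{3/2})$. As $(x,y)$ is critical, the second coordinate now gives
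\[
-\varepsilon\langle x,y\rangle=\langle z-x,y\rangle=\tfrac12Q_{x,y}(X)+O(\varepsilon^{3/2})\le O(\varepsilon^{3/2}).
\]
This is impossible for small $\varepsilon$, because $\langle x,y\rangle<0$.
\end{proof}

\begin{remark}[On the remaining dimension]
Proposition~\ref{prop:index} needs no assumption on the Casimir operator or on the topology of $K$. It leaves only $m=\kappa(V)+1$ undecided, and both outcomes occur there. For $V=\mathfrak{su}(n)$ we shall see that $\kappa(V)=2$. Star-shapedness in $\R^3$ fails for $n=2$, where the nonzero orbits are spheres, and holds for $n\ge3$ by \cite{AuYeungTsing}.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

In the lemmas below, $(x,y)$ is an arbitrary obtuse pair in $\g=\kalg\oplus\kalg$, and $Q=Q_{x,y}$. For real vectors $v,w$, we write $v\wedge w:=wv^T-vw^T$.

\begin{lemma}[Orthogonal algebras]\label{lem:so}
If $\kalg=\so(N)$, then $\ind Q\ge2\lfloor N/2\rfloor-9$.
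\end{lemma}
\begin{proof}
Let $M$ be as in \eqref{eq:hessian}, with $p$, $E$, and $F$ as in \eqref{eq:flag}. In the eigenbasis of $M$,
\[
\tr(X^TXM)=\sum_{a<b}(\mu_a+\mu_b)X_{ab}^2.
\]
This form is positive definite on $E\wedge F$, the span of all $v\wedge w$ with $v\in E$ and $w\in F$. We look for a large subspace of $E\wedge F$ on which the second term of \eqref{eq:hessian} vanishes.

Let $P\subseteq E$ be a subspace of dimension $r$ on which the four skew forms $x_1,x_2,y_1,y_2$ vanish. With respect to $P\oplus P^\perp$, the matrices $X\in P\wedge F$, $x_j$, and $y_j$ have the form
\[
X=\begin{pmatrix}*&-Y^T\\Y&0\end{pmatrix},\qquad
x_j=\begin{pmatrix}0&-b_j^T\\b_j&*\end{pmatrix},\qquad
y_j=\begin{pmatrix}0&-c_j^T\\c_j&*\end{pmatrix}.
\]
Both $Xx_j$ and $Xy_j$ are block upper triangular, and
\[
\tr(Xx_jXy_j)=\tr(Y^Tb_jY^Tc_j)+\tr(Yb_j^TYc_j^T).
\]
This vanishes if $Y^Tb_j=0$. Imposing this for $j=1,2$ amounts to $2r^2$ linear conditions on $X$. Since $\dim(P\wedge F)=r(N+1-p)-r(r+1)/2$, we obtain
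\[
\ind Q\ge r(N+1-p)-\tfrac12r(r+1)-2r^2.
\]

If $p\le5$, let $P$ be any line in $E$. Then $\ind Q\ge N-p-2\ge N-7$. If $p\ge6$, take a nonzero $v\in E$ and a nonzero $v'\in E$ orthogonal to the five vectors $v,x_1v,x_2v,y_1v,y_2v$. The plane $P$ spanned by $v$ and $v'$ is admissible, so $\ind Q\ge2(N+1-p)-11$. Since $N+1-p\ge\lfloor N/2\rfloor+1$, the lemma follows.
\end{proof}

The next lemma is stronger near powers of two, and it also reaches the exceptional algebras.

\begin{lemma}[Orthogonal subalgebras]\label{lem:hopf}
Let $N\ge8$ be a power of two. Suppose that $\kalg$ is simple and contains a subalgebra $\halg\cong\so(N)$ whose orthogonal complement is a direct sum of trivial, vector, and half-spin modules. Then $\ind Q\ge N-3$.
\end{lemma}
\begin{proof}
Decompose $\halg^\perp$ orthogonally into irreducible modules, and identify each vector module with $\R^N$. For $v\in\R^N$, define an operator $T_v$ on $\kalg$ summand by summand. It is
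\[
a\mapsto vv^Ta+avv^T\ \text{ on }\halg,\qquad vv^T\ \text{ on a vector module},\qquad\tfrac18|v|^2\ \text{ on a half-spin module},
\]
and zero on a trivial module. Note that $T_v$ is quadratic in $v$.

Let $X=v\wedge w\in\halg$ with $v,w$ orthonormal. We claim that
\begin{equation}\label{eq:square}
-(\ad X)^2a=(T_v+T_w)a\qquad\text{whenever }a\in\kalg\text{ and }a\perp X.
\end{equation}
On a vector module, $-X^2=vv^T+ww^T$. On a half-spin module, $X$ acts as one half of the Clifford product of $v$ and $w$, up to sign, so its square is $-\frac14$. For $a\in\halg$ we have $XaX=(v^Taw)X$, which is zero when $a\perp X$. Then $(\ad X)^2a=X^2a+aX^2$. This proves \eqref{eq:square}.

Define a real symmetric matrix $M$ by $v^TMv:=-\sum_j\langle T_vx_j,y_j\rangle$. By \eqref{eq:square},
\begin{equation}\label{eq:planes}
Q(v\wedge w)=v^TMv+w^TMw\qquad\text{if $v,w$ are orthonormal and }v\wedge w\perp x_1,x_2.
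\end{equation}
We have $\tr M=-\sum_j\langle\Lambda x_j,y_j\rangle$, where $\Lambda:=\sum_aT_{e_a}$. The operator $\Lambda$ is a nonnegative scalar on each summand, and it equals $2$ on $\halg$. Since $\kalg$ is simple, the average of $\Ad(k)^{-1}\Lambda\Ad(k)$ over $K$ is a positive scalar. As $(x,y)$ is obtuse, it follows that $\tr M>0$ after replacing $(x,y)$ by a suitable pair $(\Ad(k)x,\Ad(k)y)$. This replacement does not change $\ind Q$. Let $p$, $E$, and $F$ be as in \eqref{eq:flag}.

Now let $Z\subseteq\kalg$ be any subspace of codimension at most $N-4$. The bilinear map
\[
(v,w)\longmapsto\bigl(v^Tw,\ \langle v\wedge w,x_1\rangle,\ \langle v\wedge w,x_2\rangle,\ v\wedge w+Z\bigr)
\]
sends $E\times F\cong\R^p\times\R^{N+1-p}$ into the space $\R^3\oplus\kalg/Z$, of dimension at most $N-1$. The number $\binom{N-1}{p-1}$ is odd, because $N$ is a power of two. By the Hopf--Stiefel theorem, the map vanishes at some pair of unit vectors $v\in E$, $w\in F$. Then $v\wedge w\in Z$, and $Q(v\wedge w)>0$ by \eqref{eq:flag} and \eqref{eq:planes}. Hence $\ind Q\ge N-3$.
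\end{proof}

For the symplectic algebras we need a different topological fact. We regard $\HH^n$ as a right vector space.

\begin{lemma}[A degenerate quaternionic line]\label{lem:line}
Let $z_1,\dots,z_4\in\spl(n)$. Every two-dimensional quaternionic subspace of $\HH^n$ contains a unit vector $v$ such that the quaternions $v^*z_av$ do not span $\ImH$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $S^7$ be the unit sphere of the subspace. For $v\in S^7$, the map
\[
A_v:\R^4\to\ImH,\qquad\xi\mapsto\sum_a\xi_a\,v^*z_av,
\]
is onto. For a unit quaternion $q$ we have $A_{vq}=R_qA_v$, where $R_q$ is the rotation $\eta\mapsto\bar q\eta q$ of $\ImH$. Orientations of $\R^4$ and $\ImH$ single out a unit vector $\xi(v)\in\ker A_v$. It depends continuously on $v$ and satisfies $\xi(vq)=\xi(v)$.

Identify $\R^4$ with $\HH$, and put $G(v)\eta:=A_v(\xi(v)\eta)$ for $\eta\in\ImH$. Since $\xi(v)\ImH=\xi(v)^\perp$, this defines a continuous map $G:S^7\to\mathrm{GL}_3(\R)$, and $G(vq)=R_qG(v)$. For fixed $v$, the map $q\mapsto G(vq)$ is null-homotopic, because $\pi_3(S^7)=0$. But $q\mapsto R_q$ generates $\pi_3(\mathrm{GL}_3(\R))\cong\mathbb Z$. This is a contradiction.
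\end{proof}

\begin{lemma}[Symplectic algebras]\label{lem:sp}
If $\kalg=\spl(n)$, then $\ind Q\ge n-3$.
\end{lemma}
\begin{proof}
Let $M$ be as in \eqref{eq:hessian}, with $p$, $E$, and $F$ as in \eqref{eq:flag}. Take a unit vector $v\in E$, to be specified below. The space $F':=F\cap v^\perp$ has quaternionic dimension $n-p$. For $w\in F'$, put $X_w:=wv^*-vw^*$ and $\widetilde Q(w):=Q(X_w)$. The map $w\mapsto X_w$ is real linear, so $\ind Q\ge\ind\widetilde Q$. We have $X_w^*X_w=|w|^2vv^*+ww^*$, and \eqref{eq:hessian} becomes
\[
\widetilde Q(w)=H(w)+4B(w)-2D(w),
\]
where
\begin{align*}
H(w)&:=|w|^2\,v^*Mv+w^*Mw,\\
B(w)&:=\sum_j\re\bigl[(v^*x_jw)(v^*y_jw)\bigr],\\
D(w)&:=\sum_j\re\bigl[(v^*x_jv)(w^*y_jw)+(v^*y_jv)(w^*x_jw)\bigr].
\end{align*}
By \eqref{eq:flag}, $H$ is positive definite. Also $H(wq)=H(w)$ for every unit quaternion $q$.

Suppose first that $p=1$. Let $v\in E$ be any unit vector, and put
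\[
Y:=\{w\in F':v^*x_1w=v^*x_2w=0\}.
\]
This is a quaternionic subspace of real dimension at least $4(n-3)$, and $B=0$ on it. For $\eta\in\ImH$, the sum of $\bar q\eta q$ over $q\in\{1,\mathbf i,\mathbf j,\mathbf k\}$ is zero. Hence the sum of $\widetilde Q(wq)$ over these four $q$ equals $4H(w)$ for $w\in Y$. If $\widetilde Q\le0$ on a real subspace $Z\subseteq Y$, then the four subspaces $Zq^{-1}$ therefore intersect in zero. So $Z$ has codimension at least $\frac14\dim_\R Y\ge n-3$ in $Y$.

Suppose now that $p\ge2$. By Lemma~\ref{lem:line}, we can choose $v\in E$ and a unit $q\in\ImH$ orthogonal to the four quaternions $v^*x_jv$, $v^*y_jv$. Then $q$ anticommutes with them, so $D(wq)=-D(w)$. Put
\[
Y:=\{w\in F':v^*x_jw\in\R+\R q\ \text{ for }j=1,2\}.
\]
We have $Yq=Y$ and $\dim_\R Y\ge4(n-p)-4$. If a quaternion $\delta$ commutes with $q$, then $\re(\delta q\beta q)=-\re(\delta\beta)$ for every $\beta\in\HH$. Hence $B(wq)=-B(w)$ on $Y$, and so $\widetilde Q(w)+\widetilde Q(wq)=2H(w)$ there. If $\widetilde Q\le0$ on $Z\subseteq Y$, then $Z\cap Zq^{-1}=0$. So $Z$ has codimension at least $2(n-p)-2$ in $Y$. This is at least $n-3$, since $2p\le n+1$.
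\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:index}(1), it suffices to show that $\kappa(\g)\ge m$. Cases (1) and (3) are Lemmas~\ref{lem:so} and~\ref{lem:sp}. In case (2), the complement of $\so(2^s)$ in $\so(N)$ is a sum of vector and trivial modules, so Lemma~\ref{lem:hopf} applies.

For case (4), we use the standard descriptions of the compact exceptional algebras (see \cite[Section~4]{Baez}). Each of $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$ contains $\so(8)$ with complement
\[
(\R^8\oplus S^+\oplus S^-)^{\oplus a}\oplus\R^b,\qquad(a,b)=(1,0),\ (2,2),\ (4,9),\ \text{ respectively}.
\]
Here $S^\pm$ are the half-spin modules and $\R^b$ is trivial. The algebra $\mathfrak e_8$ is the sum of $\so(16)$ and a half-spin module. Lemma~\ref{lem:hopf} gives $\kappa(\g)\ge5$ in the first three types and $\kappa(\g)\ge13$ in the last.
\end{proof}

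\begin{proof}[Proof of Theorem~\ref{thm:compact}]
A pair $x,y\in\kalg$ is critical exactly when $[x,y]=0$. After conjugation, we may then assume that $x,y\in\talg$. If $X_\alpha$ is the component of $X$ in the real root plane of $\alpha$, then
\[
Q_{x,y}(X)=-\langle[X,x],[X,y]\rangle=-\sum_{\alpha>0}\alpha(x)\alpha(y)|X_\alpha|^2.
\]
Thus $\kappa(\kalg)=2\ell(\g)$. Complex linear maps $\g\to\C^d$ correspond bijectively, by restriction, to real linear maps $\kalg\to\C^d=\R^{2d}$. Every integer $d$ satisfies either $2d\le\kappa(\kalg)$ or $2d\ge\kappa(\kalg)+2$. So Proposition~\ref{prop:index} proves the equivalence. A counterexample with $d=\ell(\g)+1$ gives the two upper bounds.
\end{proof}

Let us verify \eqref{eq:ell} in the usual coordinates. In type $A_n$, the traceless parts of $e_1$ and $e_2$ form an obtuse pair that is separated only by $e_1-e_2$. On the other hand, $\ell(\g)\ge1$, because $\sum_{\alpha>0}\alpha(x)\alpha(y)$ is a positive multiple of $\langle x,y\rangle$. In types $B_n$, $C_n$, and $D_n$, the pair $x=(1,\dots,1)$, $y=-e_1$ gives the upper bounds. For the lower bounds, put $\mu_a:=-x_ay_a$, so that $\sum_a\mu_a>0$ for an obtuse pair. If $a\ne b$ and $\mu_a+\mu_b>0$, then one of the roots $e_a\pm e_b$ separates $x$ and $y$. If $\mu_a>0$, then so does $e_a$ in type $B_n$, and $2e_a$ in type $C_n$. Now apply Lemma~\ref{lem:pairs}.

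\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
The lower bounds come from Theorem~\ref{thm:main} and from $m(\g)\ge2$. The upper bounds follow from Theorem~\ref{thm:compact} and \eqref{eq:ell}, except for $\so_{2n}(\C)$. There, let $x\in\so(2n)$ satisfy $x^2=-I$, and put $L(z):=(\re z)e_1\in e_1^\perp\cong\R^{2n-1}$. Then $W_L(x)$ lies in the unit sphere, so it does not contain zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reductive}]
The group $\Ad(K)$ fixes $\zalg$ pointwise and is the product of the adjoint groups of the simple factors. Writing $x^{(j)}$ for the component of $x$ in $\g_j$, we get
\[
W_L(x)=L(x_\zalg)+\sum_jW_{L|_{\g_j}}(x^{(j)}).
\]
A Minkowski sum of sets that are star-shaped about zero is star-shaped about zero.
\end{proof}

\section{Star-shapedness for other representations}\label{sec:other}

Lau, Ng, and Tsing \cite{LNT2} proved that all linear images of $\SO(n)$ in $\R^m$ are star-shaped about zero if $m\ge3$ and $n\ge2^{m-1}$, or if $m=2$ and $n\ge3$. They asked for the least such $n$ when $m\ge4$ \cite[Problem~1]{LNT2}. The answer is $m+1$. The index principle covers every $n$ except $3$ and $5$, and for $n=5$ we adapt their method of degenerating ellipsoids.

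\begin{theorem}[Linear images of rotation groups]\label{thm:rotations}
Let $n\ge2$. If $m\le n-1$, then $L(\SO(n))$ is star-shaped about zero for every linear map $L:\R^{n\times n}\to\R^m$. If $m\ge n$, then some such image is not star-shaped about any point.
\end{theorem}
\begin{proof}
Taking the first column maps $\SO(n)$ onto a sphere in $\R^n$, which proves the second assertion.

Let $\SO(n)$ act on $V=\R^{n\times n}$ by left multiplication. A pair $(A,B)$ is critical and obtuse exactly when $M:=-AB^T$ is symmetric with positive trace. In an eigenbasis of $M$,
\[
Q_{A,B}(X)=\tr(X^TXM)=\sum_{a<b}(\mu_a+\mu_b)X_{ab}^2.
\]
For $n\ne3,5$, Lemma~\ref{lem:pairs} gives $\kappa(V)\ge n-1$, and Proposition~\ref{prop:index} applies. The case $n=3$ is the planar result of \cite{LNT2} quoted above.

It remains to treat $n=5$ and $m=4$. Embed $\HH$ in $\R^{4\times4}$ by left multiplication. For $U,U'\in\SO(5)$, consider the affine map
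\[
\Phi_{U,U'}:\HH\to\R^4,\qquad h\mapsto L\bigl(U(h\oplus1)U'\bigr).
\]
It sends the unit sphere of $\HH$ into $L(\SO(5))$.

We first show that one of these maps is singular. Write the first coordinate of $L$ as $Y\mapsto\tr(PY)$, and let $s_1\ge\dots\ge s_5$ be the singular values of $P$. Choose $U,U'$ with $U'PU=\diag(s_2,-s_3,s_4,s_1,\pm s_5)$. Multiply $U$ on the right by a rotation of the last two coordinates through an angle $\theta$. The leading $4\times4$ block of $U'PU$ becomes $\diag(s_2,-s_3,s_4,s_1\cos\theta)$. Since $0\le s_2-s_3+s_4\le s_1$, this block is traceless for a suitable $\theta$. Each $h\in\HH$ is a scalar plus a skew-symmetric matrix, so the first coordinate of $\Phi_{U,U'}$ is then constant.

Now let $D:=tI_4\oplus1$ with $0\le t\le1$, and suppose that some $z\in L(\SO(5)D)$ lies outside $L(\SO(5))$. Let $\Omega$ be the set of pairs $(U,U')$ for which $z$ lies in the image under $\Phi_{U,U'}$ of the closed unit ball. It is closed and nonempty. A singular affine map has the same image on the ball as on the sphere. Hence, on $\Omega$, the map $\Phi_{U,U'}$ is invertible and the preimage of $z$ lies in the open ball. So $\Omega$ is also open, and it is all of $\SO(5)\times\SO(5)$. This contradicts the existence of a singular map.

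Thus $L(\SO(5)D)\subseteq L(\SO(5))$ for every $L$. By symmetry, the same holds when the entry $1$ of $D$ is in any diagonal position. Apply this to the five positions in turn, each time to the map $Y\mapsto L(YD')$, where $D'$ is the product of the matrices already used. The product of all five matrices is $t^4I$, so $t^4L(\SO(5))\subseteq L(\SO(5))$.
\end{proof}

The first assertion extends to the orbits $\{UAU':U,U'\in\SO(n)\}$ studied in \cite{LNT2}, since each of them is a union of linear images of $\SO(n)$.

Finally, we return to type $A$. The theorem of \cite{LNT1} in $\R^3$ assumes that the Hermitian matrices commute. This assumption cannot be dropped, although the Casimir operator is a scalar on tuples of traceless matrices.

\begin{proposition}[Noncommuting triples]\label{prop:triples}
For every $n\ge2$, there is a triple of traceless Hermitian matrices of order $n$ whose orbit under simultaneous unitary conjugation has a real linear image in $\R^3$ that is not star-shaped about zero.
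\end{proposition}
\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, extended by zeros to order $n$, and let $P:=(I_2\oplus0)-\frac2nI_n$. Use the trace inner product, and put
\[
x:=(P+\sigma_1,\ \sigma_2,\ \sigma_3),\qquad y:=(P-\sigma_1,\ -\sigma_2,\ \sigma_3).
\]
Corresponding entries commute, so $(x,y)$ is critical. It is obtuse, since $\langle x,y\rangle=-4/n$. For Hermitian $X$,
\[
Q_{x,y}(iX)=\|[X,\sigma_1]\|^2+\|[X,\sigma_2]\|^2-\|[X,\sigma_3]\|^2-\|[X,P]\|^2.
\]
Let $\xi_0I_2+\sum_a\xi_a\sigma_a$ be the leading $2\times2$ block of $X$, and let $b$ be the block to its right. Then
\[
\|[X,\sigma_a]\|^2=8(\xi_1^2+\xi_2^2+\xi_3^2-\xi_a^2)+2\|b\|^2,\qquad\|[X,P]\|^2=2\|b\|^2.
\]
Hence $Q_{x,y}(iX)=16\xi_3^2$, which has positive index one. Proposition~\ref{prop:index}(2) completes the proof.
\end{proof}

\begin{remark}
An element of $\sll_n(\C)$ is a pair of Hermitian matrices, so for $n\ge3$ it lies between the single matrices of \cite{AuYeungTsing} and the triples of Proposition~\ref{prop:triples}. A critical obtuse pair of index one in $\sll_n(\C)$ would give $m(\sll_n(\C))=2$. We do not know whether such a pair exists. A proof that $m(\sll_n(\C))=3$ would need more than Proposition~\ref{prop:index}, because $\kappa(\sll_n(\C))\le2$.
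\end{remark}

\end{document}
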